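\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\had}{{\rm had}}
\newcommand{\SM}{{\rm SM}}

\begin{document}

\begin{center}
{\Large\bf Exact Bounds on Quark Pair Production\\[2mm]
in Models with Vector Quark Triplets}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how strongly vector quark triplets of hypercharge $2/3$ can affect $e^+e^-\to q\bar q$ at tree level, for any number of triplets, any flavour structure and to all orders in the mixing. Above 28 GeV the hadronic cross section exceeds its Standard Model value by at least $3\tau\sigma_\nu$, where $\tau$ is the summed triplet content of the $d$, $s$ and $b$ quarks and $\sigma_\nu=\sigma(e^+e^-\to\nu_\mu\bar\nu_\mu)$. No choice of couplings can therefore hide the mixing from the hadronic $Z$ width, and the same is true of $R_c$. LEP1 data give $\tau<7.9\times10^{-3}$ at 95\% c.l., which limits the shifts of the $c\bar c$ and $b\bar b$ cross sections at 190 GeV to $-0.35\%$ and $+0.79\%$. We also bound the significance that any weighted count of $q\bar q$ events can reach.
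\end{abstract}

\section{Introduction}

The anomalies in $R_b$ and $R_c$ reported in 1995 prompted several models in which the quarks of the Standard Model (SM) mix with heavy vector fermions \cite{Early,Chang}. Chang, Chang and Keung \cite{Chang} used a single weak triplet, which raises $R_b$, lowers $R_c$ and, in their fit, increases the hadronic $Z$ width. Heyssler and Spanos \cite{HS} proposed to test this model at LEP2. They predicted a deficit of 5--10\% in $c\bar c$ production, an excess of 4--5\% in $b\bar b$ production, and an almost complete cancellation in the total cross section. The anomalies have since disappeared \cite{LEP,Gfitter}. The triplet, however, remains one of only seven representations that can mix with SM quarks through the Higgs doublet, and flavour--tagged cross sections above the $Z$ pole are being studied again for the FCC--ee \cite{GTV}.

Present knowledge of the model comes from four directions:
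\begin{description}
\item[(a)] relations between the $W$ and $Z$ couplings for any number of triplets, to first order in $v^2/M^2$ \cite{APS},
\item[(b)] exact diagonalisation and electroweak fits for one triplet that mixes with the third family \cite{Handbook,CDF},
\item[(c)] flavour--changing neutral currents (FCNC) and CKM unitarity \cite{Flavour,CKKM},
\item[(d)] model--independent fits of the $Z$ couplings \cite{BFG}.
\end{description}
The relations (a) are the closest to our work, but they do not cover large mixing. The limits in (b) and (c) can be very strong, but they are obtained for a chosen number of triplets and a chosen pattern of couplings. The fit (d) needs no such choice, at the price of errors of several per cent on the strange quark couplings. The hadronic $Z$ width has also been used to constrain individual vector multiplets \cite{Chang,BT}. For triplets it receives contributions of both signs.

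We show in this Letter that these contributions can never cancel. We first find all couplings of the five light quarks that triplets can produce, without expanding in the mixing. From them we obtain the inequality
\begin{equation}
\sigma_\had-\sigma_\had^\SM\;\ge\;3\,\tau\,\sigma_\nu ,
\label{main}
\end{equation}
whose constant is the best possible. One measurement at the $Z$ pole then bounds every light $q\bar q$ channel at every higher energy, in all these models at once. Ref.~\cite{HS} left open which test has the best ratio of signal to background; for $q\bar q$ final states we give an upper bound on the significance that is nearly attained. To our knowledge neither the general exact solution nor these bounds have appeared before.

The derivations are in Section 2. Section 3 applies them to present data and to the FCC--ee, and Section 4 discusses their scope.

\section{Exact Description of the Model}

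We add $N$ vector quark triplets $X=(x_1^{5/3},x_2^{2/3},x_3^{-1/3})$, where the superscripts are electric charges. The only new renormalisable terms besides the kinetic ones are a mass matrix $M$, which we take diagonal and positive, and Yukawa couplings of $X_R$ to the left--handed quark doublets. The mass matrices of the $u$-- and $d$--type quarks are
\begin{equation}
M_U=\begin{pmatrix}\widetilde M_U&J\\0&M\end{pmatrix},\qquad
M_D=\begin{pmatrix}\widetilde M_D&\sqrt2\,J\\0&M\end{pmatrix},
\end{equation}
where rows label left--handed fields and $J$ is an arbitrary complex $3\times N$ matrix. The factor $\sqrt2$ is a ratio of Clebsch--Gordan coefficients \cite{APS,Handbook}. It appears in the Yukawa couplings of Ref.~\cite{Chang}, but not in the relation $S'=SV_{\rm CKM}^\dagger$ between the two mixing vectors used there and in Ref.~\cite{HS}.

We keep the top mass and neglect the other five quark masses, so that $\widetilde M_D=0$ and $\widetilde M_U$ has rank one. Write a left--handed state as $(\xi,\eta)$, with doublet part $\xi\in\mathbb C^3$ and triplet part $\eta\in\mathbb C^N$, and put $R=JM^{-1}$. The light states span the kernels of $M_D^\dagger$ and $M_U^\dagger$:
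\begin{equation}
d,s,b:\quad \eta=-\sqrt2\,R^\dagger\xi;\qquad\quad
u,c:\quad \eta=-R^\dagger\xi,\quad \widetilde M_U^\dagger\xi=0 .
\label{kernels}
\end{equation}
Their right--handed partners are pure singlets. Collect the orthonormal light states as the columns of $\Psi_d=\binom{\xi_d}{\eta_d}$ and $\Psi_u=\binom{\xi_u}{\eta_u}$, and define
\begin{equation}
E_d=\eta_d^\dagger\eta_d\quad(3\times3),\qquad
E_u=\eta_u^\dagger\eta_u\quad(2\times2),\qquad
\tau=\Tr E_d .
\end{equation}
Since $\xi=0$ implies $\eta=0$, the eigenvalues of $E_d$ and $E_u$ lie in $[0,1)$. We write $E_{qq}$ for their diagonal elements. For $N=1$, $E_{bb}$ and $E_{cc}$ are the parameters $|S_3|^2$ and $|S_2'|^2$ of Ref.~\cite{HS}.

In both charge sectors the triplet component has $T^3$ lower by $1/2$ than the doublet component. The $Z$ couplings are thus
\begin{equation}
\tilde g_L^{\,u,d}=g_L^{u,d}-\tfrac12E_{u,d},\qquad
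\tilde g_R^{\,u,d}=g_R^{u,d},
\label{Zcoup}
\end{equation}
with $g_L^f=T^3_f-Q_fs_W^2$, $g_R^f=-Q_fs_W^2$ and $s_W=\sin\Theta_W$. The isospin lowering operator acts on $u$--type states as $T(\xi,\eta)=(\xi,\sqrt2\,\eta)$. The first two rows of the measured CKM matrix are $V=\Psi_u^\dagger T^\dagger\Psi_d$.

By Eq.~(\ref{kernels}), $T$ maps the $u$ and $c$ states exactly into the span of $d$, $s$ and $b$. Hence $T\Psi_u=\Psi_d\Psi_d^\dagger T\Psi_u=\Psi_dV^\dagger$. Taking the Gram matrix of each side, first for the full vectors and then for their triplet parts, gives
\begin{equation}
VV^\dagger=1+E_u,\qquad VE_dV^\dagger=2E_u .
\label{sumrules}
\end{equation}
To first order in $v^2/M^2$ these agree with Table 6 of Ref.~\cite{APS}; here they are exact. They imply $V(1-E_d/2)V^\dagger=1$, so that
\begin{equation}
V=U\,(1-\tfrac12E_d)^{-1/2},\qquad
E_u=U\,\varphi(E_d)\,U^\dagger,\qquad
\varphi(e)=\frac{e}{2-e},
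\label{solution}
\end{equation}
where $U$ is a $2\times3$ matrix with $UU^\dagger=1$. We denote by $t$ the unit vector with $Ut=0$, so that $U^\dagger U=1-tt^\dagger$. For small mixing its components have the moduli of the third CKM row.

There are no further restrictions on these couplings. Given any $0\le E_d<1$ and any such $U$, take $N={\rm rank}\,E_d$, define $V$ by Eq.~(\ref{solution}), and choose
\begin{equation}
2RR^\dagger=E_d(1-E_d)^{-1},\qquad
\xi_d=(1-E_d)^{1/2},\qquad \xi_u=\xi_dV^\dagger .
\end{equation}
With $\eta$ from Eq.~(\ref{kernels}) one finds $\eta_d^\dagger\eta_d=E_d$, $\Psi_d^\dagger\Psi_d=1$, $\Psi_u^\dagger\Psi_u=V(1-E_d/2)V^\dagger=1$ and $T\Psi_u=\Psi_dV^\dagger$. It remains to set $J=RM$ and to take $\widetilde M_U$ of rank one with $\widetilde M_U^\dagger\xi_u=0$, normalised to give the top mass. The light Yukawa couplings are arbitrary and can be sent to zero so that these bases are the mass bases.

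\medskip\noindent{\it Cross sections.}
For electron and quark chiralities $h,h'$, the Born amplitudes for $e^+e^-\to q_i\bar q_j$ and the unpolarised cross sections are
\begin{equation}
a^{ij}_{hh'}=-Q_q\delta_{ij}+\chi\,g^e_h\,(\tilde g^{\,q}_{h'})_{ij},\qquad
\sigma_{ij}=\frac{3\sigma_0}{4}\sum_{h,h'}|a^{ij}_{hh'}|^2,
\label{amp}
\end{equation}
with $\sigma_0=4\pi\alpha^2/3s$ and $\chi=s/[s_W^2c_W^2(s-M_Z^2+iM_Z\Gamma_Z)]$. Put $\kappa=(g_L^e)^2+(g_R^e)^2$. We express all rates in terms of the neutrino cross section,
\begin{equation}
\sigma_\nu=\frac{\sigma_0\,\kappa\,|\chi|^2}{16},\qquad
n_q\equiv\frac{\sigma_q^\SM}{3\sigma_\nu}
=\frac4\kappa\sum_{h,h'}\Big|g_h^eg_{h'}^q-\frac{Q_q}{\chi}\Big|^2,
\label{nq}
\end{equation}
and write $n_\had=2n_u+3n_d$.

The mixing changes $a^{ij}_{hL}$ by $-\chi g_h^eE_{ij}/2$. Squaring gives
\begin{equation}
\frac{\delta\sigma_{ij}}{3\sigma_\nu}
=-4\,(T^3_q-Q_q\bar s^2)\,E_{ii}\,\delta_{ij}+|E_{ij}|^2,\qquad
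\bar s^2=s_W^2+\frac{g_L^e+g_R^e}{\kappa}\,{\rm Re}\,\frac1\chi .
\label{dsig}
\end{equation}
The energy enters the right--hand side only through
\begin{equation}
\gamma(s)=2-\tfrac83\,\bar s^2=1.383+0.140\,(1-M_Z^2/s),
\label{gamma}
\end{equation}
where we used $s_W^2=0.2315$. Thus $0\le\gamma\le2$ for $\sqrt s\ge28$ GeV, and $\gamma\ge1$ for $\sqrt s\ge48$ GeV. For a single flavour Eq.~(\ref{dsig}) reads
\begin{equation}
\frac{\delta\sigma_q}{3\sigma_\nu}=
\begin{cases}
-\gamma E_{qq}+E_{qq}^2, & q=u,c,\\[1mm]
(1+\gamma/2)E_{qq}+E_{qq}^2, & q=d,s,b .
\end{cases}
\label{single}
\end{equation}

Let $\sigma_\had$ be the sum over all pairs of the five light quarks, including the flavour--changing ones. Then
\begin{equation}
\Delta(s)\equiv\frac{\delta\sigma_\had}{3\sigma_\nu}
=\tau+\gamma B+\Tr E_d^2+\Tr E_u^2,\qquad
B=\frac\tau2-\Tr E_u .
\label{Delta}
\end{equation}
From Eq.~(\ref{solution}) we have $\Tr E_u=\Tr\varphi(E_d)-t^\dagger\varphi(E_d)t$. Since $\varphi(e)=e/2+e^2/[2(2-e)]$,
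\begin{equation}
B=t^\dagger\varphi(E_d)\,t-\Tr\frac{E_d^2}{2(2-E_d)} .
\label{B}
\end{equation}
Inserting this into Eq.~(\ref{Delta}) yields our central identity,
\begin{equation}
\Delta=\tau+\gamma\,t^\dagger\varphi(E_d)\,t
+\Tr\Big[E_d^2\Big(1-\frac{\gamma}{2(2-E_d)}\Big)\Big]+\Tr E_u^2 .
\label{identity}
\end{equation}
Because $2-E_d>1$, every term is non--negative for $0\le\gamma\le2$. Hence $\Delta\ge\tau$, which proves Eq.~(\ref{main}) for $\sqrt s\ge28$ GeV. The constant is optimal, since $E_dt=0$ gives $\Delta=\tau+{\cal O}(\tau^2)$.

The leading term has a simple origin. In a complete family the $d$--type coupling moves twice as far as the $u$--type one, and $Q_u+2Q_d=0$. The photon interference and the terms in $s_W^2$ therefore drop out of the sum, and only the isospin part remains. Leaving out the top quark removes a negative contribution.

The same algebra holds for $Z$ decays, with $1/\chi\to0$ and $\gamma=\gamma_Z=1.383$:
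\begin{equation}
\tau\;\le\;\Delta_Z\equiv\frac{\delta\Gamma_\had}{3\Gamma_\nu}
=3.36\,\frac{\delta\Gamma_\had}{\Gamma_\had^\SM}.
\label{pole}
\end{equation}
In particular there is no second solution at large mixing that restores the SM width.

\medskip\noindent{\it Bounds from the pole.}
Assume $\Delta_Z<1$. By Eq.~(\ref{solution}), and because each eigenvalue of $E_d$ is at most $\tau$,
\begin{equation}
E_{uu}+E_{cc}\le\Tr\varphi(E_d)\le\frac{\tau}{2-\tau}\le\varphi(\Delta_Z).
\label{upbound}
\end{equation}
For the $d$--type quarks, $\varphi(e)\ge e/2$ and Eq.~(\ref{identity}) give $\Delta_Z\ge\Tr(KE_d)$ with $K=1+\frac12\gamma_Z\,tt^\dagger$. The positive matrix $K^{1/2}E_dK^{1/2}$ is bounded by its trace, so $E_d\le\Delta_ZK^{-1}$ and
\begin{equation}
E_{qq}\le\Big(1-\frac{\gamma_Z}{2+\gamma_Z}\,|t_q|^2\Big)\Delta_Z,\qquad q=d,s,b .
\label{downbound}
\end{equation}
For small mixing each bound is attained by a single triplet. For Eq.~(\ref{upbound}) take $E_d\propto U^\dagger PU$, where $P$ projects on $u$ or $c$. For Eq.~(\ref{downbound}) take $E_d\propto K^{-1}PK^{-1}$, where $P$ projects on $q$. Through Eq.~(\ref{single}) they limit each flavour at all higher energies.

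The total excess is almost completely fixed by the pole. Eq.~(\ref{Delta}) gives $\Delta(s)=\Delta_Z+(\gamma-\gamma_Z)B$ and
\begin{equation}
\Delta_Z-(2+\gamma_Z)B=2\Tr E_u+\Tr E_d^2+\Tr E_u^2\ge0,
\end{equation}
while Eq.~(\ref{B}) gives $B\ge-\tau^2/2\ge-\Delta_Z^2/2$. For $s\ge M_Z^2$ it follows that
\begin{equation}
\Delta_Z-\tfrac12(\gamma-\gamma_Z)\,\Delta_Z^2\;\le\;\Delta(s)\;\le\;
\frac{2+\gamma}{2+\gamma_Z}\,\Delta_Z\;\le\;1.042\,\Delta_Z .
\label{closure}
\end{equation}
This relation contains no parameter of the model.

A shift of the hadronic rate can be absorbed into the fitted value of $\alpha_S$ \cite{Chang,GMSV}. The ratio $R_c=\sigma_c/\sigma_\had$ is nearly free of this ambiguity. For $\sqrt s\ge48$ GeV we have $E_{cc}<1\le\gamma$, so $\sigma_c\le\sigma_c^\SM$ by Eq.~(\ref{single}). Therefore
\begin{equation}
\frac{R_c^\SM}{R_c}\;\ge\;\frac{\sigma_\had}{\sigma_\had^\SM}\;\ge\;1+\frac{\tau}{n_\had}.
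\label{Rc}
\end{equation}
Any mixing lowers $R_c$, even if the charm quark takes no part in it. Equality holds to first order for a triplet aligned with the $u$ quark.

\medskip\noindent{\it The best possible test.}
Label an event by $\omega=(h,h',i,j,\cos\theta)$. Let $f_0=|A_0|^2$ and $f_1=|A_1|^2$ be the differential cross sections in the SM and in the model. The amplitudes $A$ are those of Eq.~(\ref{amp}), multiplied by $(3\sigma_0/4)^{1/2}$ and by the normalised angular factor $\sqrt{3/8}\,(1\pm\cos\theta)$.

Consider any weighted count $W=\sum_{\rm events}w(\omega)$. This covers tagged rates, forward--backward differences, optimal observables \cite{Optimal} and the log--likelihood ratio. At integrated luminosity $L$, Poisson statistics give $W$ the mean $L\int wf$ and the variance $L\int w^2f$. We define the significance ${\cal S}$ as the difference of the two means divided by the square root of the average of the two variances. Then
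\begin{equation}
{\cal S}^2\le2L\int\frac{(f_1-f_0)^2}{f_1+f_0}
\le4L\int\big(\sqrt{f_1}-\sqrt{f_0}\big)^2
\le4L\int|A_1-A_0|^2 .
\end{equation}
The three steps use the Cauchy--Schwarz inequality, $(\sqrt{f_1}+\sqrt{f_0})^2\le2(f_1+f_0)$, and the triangle inequality. They are standard properties of statistical distances \cite{Distance}. The last integral is the sum of the quadratic terms in Eq.~(\ref{dsig}), so with Eqs.~(\ref{pole}) and (\ref{upbound})
\begin{equation}
{\cal S}^2\;\le\;12L\sigma_\nu\,(\Tr E_d^2+\Tr E_u^2)
\;\le\;12L\sigma_\nu\,\big[\Delta_Z^2+\varphi(\Delta_Z)^2\big].
\label{signif}
\end{equation}

A real detector makes $w$ a random function of $\omega$. This increases the variance at fixed mean, as do backgrounds, so Eq.~(\ref{signif}) still applies. The first bound is nearly attained: for a weakly mixed triplet aligned with the $b$ quark, an ideal $b\bar b$ count reaches the fraction $(1+\gamma/2)^2/4n_d$ of it. This is 97\% at the pole and 73\% at 190 GeV.

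For small mixing the first bound is at most $15L\sigma_\nu\tau^2$, while Eq.~(\ref{main}) guarantees ${\cal S}^2\ge3L\sigma_\nu\tau^2/n_\had$ for the untagged count. In statistical significance the total cross section is thus always within a factor $\sqrt{5n_\had}$ of the best test, which is 4.1 at the pole and 5.7 at 190 GeV.

\medskip
The approximations behind these results are the following.
\begin{itemize}
\item {\it Light quark masses.} For a quark of mass $m$, the lower row of the eigenvalue equation multiplies $\eta$ in Eq.~(\ref{kernels}) by $(1-m^2M^{-2})^{-1}$, and the right--handed state acquires the triplet part $mM^{-1}\eta$. For triplets above 1 TeV the relative corrections are of order $m_b^2/M^2<2\times10^{-5}$. Kinematic corrections are of order $m_b^2/s$.
\item {\it SM radiative corrections.} Non--singlet massless QCD corrections multiply all quark rates by one factor and cancel in relative shifts. Electroweak corrections enter only through effective values of $\alpha$ and $s_W^2$. We expect the remainder to change the shifts by a few per cent of their size.
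\item {\it Initial state radiation.} The bounds hold at each value of the reduced energy in the stated ranges, and can be folded with any positive radiator function.
\item {\it Loops of triplets.} These are not included, so the Yukawa couplings must be perturbative.
\end{itemize}

\section{Numerical Results}

We evaluate the formulae above with $M_Z=91.188$ GeV, $s_W^2=0.2315$ and $\alpha=1/128.9$. Apart from the size of $|V_{cb}|$, the only further input is $\delta\Gamma_\had$.

The line shape observables $R_\ell$, $\Gamma_Z$ and $\sigma^0_\had$ depend on the mixing only through $\Gamma_\had$. Up to small corrections the same is true of their dependence on $\alpha_S$. The electroweak determination $\alpha_S(M_Z)=0.1199\pm0.0028$ can therefore be read as a measurement of $\Gamma_\had$. We compare it with the external average $0.1177\pm0.0009$; both values are from Ref.~\cite{Gfitter}. The leading QCD factor gives
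\begin{equation}
\frac{\delta\Gamma_\had}{\Gamma_\had^\SM}\simeq\frac{\delta\alpha_S}{\pi}
=(0.70\pm0.94)\times10^{-3}.
\end{equation}
With a flat prior on $\delta\Gamma_\had\ge0$, the 95\% upper limit is $2.35\times10^{-3}$. Eqs.~(\ref{pole})--(\ref{downbound}) then give
\begin{gather}
E_{dd}+E_{ss}+E_{bb}\le\Delta_Z<7.9\times10^{-3},\nonumber\\
E_{uu}+E_{cc}<4.0\times10^{-3},\qquad E_{bb}<4.7\times10^{-3}.
\label{limits}
\end{gather}
For the last limit we used $|t_b|^2>0.997$, which follows from $|V_{cb}|\simeq0.04$ and $\|U-V\|\lesssim0.002$. All these limits hold simultaneously, for every $N$ and every flavour structure.

As a check we use $R_\ell$ alone, which is exactly linear in $\Gamma_\had$ and is unaffected by a universal rescaling of the $Z$ couplings. The measured $20.767\pm0.025$ and the predicted $20.748\pm0.008$ \cite{Gfitter} give $\delta\Gamma_\had/\Gamma_\had^\SM=(0.92\pm1.27)\times10^{-3}$ and $\Delta_Z<1.06\times10^{-2}$. With this input all limits below are weaker by a factor 1.34.

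In terms of couplings, Eq.~(\ref{limits}) means $|\delta g_L^c|<2.0\times10^{-3}$ and $|\delta g_L^s|<4.0\times10^{-3}$. The fit to $Z$ and $W$ pole data in Ref.~\cite{BFG}, which also leaves the flavours independent, finds $\delta g_L^c=(-1.3\pm3.7)\times10^{-3}$ and $\delta g_L^s=(1.3\pm4.1)\times10^{-2}$. With the same one--sided prescription these correspond to $8.2\times10^{-3}$ and $7.2\times10^{-2}$. Using the structure common to all triplet models thus gains factors of 4 and 18.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\sqrt s$ [GeV] & $Z$ pole & 163 & 175 & 190 & 240\\ \hline\hline
$\gamma$ & 1.383 & 1.479 & 1.484 & 1.490 & 1.502\\
$n_u$ & 0.573 & 1.455 & 1.562 & 1.675 & 1.930\\
$n_d$ & 0.739 & 0.983 & 1.012 & 1.041 & 1.108\\
$\sigma_\nu$ [pb] & -- & 1.94 & 1.50 & 1.14 & 0.58\\ \hline\hline
$\delta\sigma_c/\sigma_c$ [\%] & $-0.96$ & $-0.40$ & $-0.38$ & $-0.35$ & $-0.31$\\
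$\delta\sigma_s/\sigma_s$ [\%] & $+1.82$ & $+1.41$ & $+1.37$ & $+1.33$ & $+1.26$\\
$\delta\sigma_b/\sigma_b$ [\%] & $+1.08$ & $+0.83$ & $+0.81$ & $+0.79$ & $+0.74$\\
$\delta\sigma_\had/\sigma_\had$ [\%] & $+0.24$ & $+0.14$ & $+0.13$ & $+0.13$ & $+0.11$\\ \hline
${\cal S}$ for 500 pb$^{-1}$ & -- & 0.96 & 0.84 & 0.73 & 0.52\\ \hline
\end{tabular}
\caption{The Born coefficients, followed by the limits on the shifts and on the significance that result from Eq.~(\ref{limits}). Each shift lies between zero and the value shown. The columns above the pole refer to non--radiative events.}
\end{center}
\end{table}

Table 1 shows the resulting limits on the cross sections. The predictions of Ref.~\cite{HS} include the radiative return to the $Z$, for which the first column is the relevant one. They exceed even these values by factors of at least 5 for charm and 3.5 for bottom. At the reference point of that paper, 190 GeV and 500 pb$^{-1}$, no weighted count of non--radiative events can have an expected significance above 0.73, even with perfect flavour and helicity identification. With 3 fb$^{-1}$, roughly the whole LEP2 sample, the bound is 1.8.

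The test above the pole does become useful at the FCC--ee. Ref.~\cite{GTV} projects a relative error of $1.4\times10^{-4}$ on $R_c$ at 163 GeV, where $n_\had=5.86$. Suppose that the SM prediction reaches the same accuracy and agrees with the measurement. Eq.~(\ref{Rc}) then gives
\begin{equation}
\tau<5.86\times1.96\times1.4\times10^{-4}=1.6\times10^{-3}\qquad(95\%\ {\rm c.l.}).
\end{equation}
This one ratio would improve the limit on the total mixing by a factor of five, without a precise value of $\alpha_S$ or of the luminosity.

\section{Remarks and Conclusion}

We have solved the mixing of the five light quarks with any number of vector triplets of hypercharge $2/3$, and derived its consequences for $e^+e^-\to q\bar q$. The shifts of $u$-- and $d$--type cross sections have opposite signs, as found in Ref.~\cite{HS}, but they do not cancel. Their sum is at least $3\tau\sigma_\nu$. The hadronic $Z$ width therefore limits each light flavour at all higher energies, and fixes the total excess there to about 4\%.

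Our limits are the ones common to the whole class of models, and a particular model may be more tightly constrained. For a single triplet, meson mixing, rare decays and CKM unitarity are more restrictive for the first two families \cite{Flavour,CKKM}, and $R_b$ gives a slightly better limit on pure $b$ mixing. With several triplets the meson mixing amplitudes are sums of complex terms that can cancel, so those limits depend on the spectrum and on the phases. Any such input can be added through Eq.~(\ref{solution}). The derivation does assume that no other representation is present; singlets, for example, can compensate the shift of the $d$--type couplings.

Within this class the predictions can be falsified without a fit of the model parameters. An established deficit in $\sigma_\had$, an excess in $R_c$, or a violation of Eq.~(\ref{closure}) could not be explained by tree--level mixing with any number of these triplets.

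\end{document}
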